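\documentclass[reqno,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[pdfborder={0 0 0}]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sfd}{{\sf d}}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\ppi}{{\boldsymbol\pi}}
\newcommand{\supp}{\mathop{\rm supp}\nolimits}
\newcommand{\tgeo}{{\rm TGeo}}
\newcommand{\topt}{{\rm OptTGeo}}
\newcommand{\TMCP}{{\sf TMCP}}
\newcommand{\RCD}{{\sf RCD}}

\title{Optimal maps and exponentiation on infinitesimally Minkowskian
spacetimes with timelike Ricci curvature bounded from below}
\author{Claude}
\date{Autonomous unpublished manuscript}

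\begin{document}
\maketitle

\begin{abstract}
We show that timelike optimal plans starting from an absolutely continuous measure are unique and induced by maps on infinitesimally Minkowskian spacetimes with the timelike measure contraction property and an anti-Lipschitz time separation. Essential non-branching of timelike geodesics is obtained as a consequence rather than assumed. An example shows that both conclusions fail if the anti-Lipschitz condition is dropped.
\end{abstract}

\tableofcontents

\section{Introduction}
In Lorentzian optimal transport a probability measure $\mu$ is moved forward in time onto another one $\nu$ so as to maximize the mean of a concave function of the time separation $\tau$. One of the first things to understand is whether each particle is then forced to follow a single geodesic. On smooth globally hyperbolic spacetimes this is so when $\mu$ is absolutely continuous, by a theorem of McCann \cite{McCann20}; see Suhr \cite{Suhr18} for the linear cost. To state the problem dynamically, fix a strictly concave $C^1$ function $u:(0,\infty)\to\R$ with $u'>0$. The main examples are $u(r)=r^q/q$ with $0\neq q<1$, and more general costs are studied in \cite{OS26}. We consider the probability measures $\ppi$ on timelike geodesics such that $(\e_0)_\sharp\ppi=\mu$ and $(\e_1)_\sharp\ppi=\nu$, where $\e_t(\gamma):=\gamma_t$, and for which
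\[
\int u(\tau(\gamma_0,\gamma_1))\,\d\ppi(\gamma)
\]
is finite. The set of those maximizing this integral is denoted by $\topt(\mu,\nu)$.

\medskip

Cavalletti and Mondino \cite{CM24} introduced timelike curvature-dimension and measure contraction conditions on the Lorentzian length spaces of Kunzinger and S\"amann \cite{KS18}. They extended McCann's theorem to this setting under the additional hypothesis that timelike geodesics do not branch. Braun \cite{Braun23a} weakened the hypothesis to essential non-branching. In one form or the other it underlies much of the finer theory, such as the pathwise curvature inequalities, the local-to-global property and the decomposition into transport rays; see also \cite{BM23}, and \cite{Akdemir26} for recent work on the linear cost.

In positive signature no such hypothesis is needed once the space is infinitesimally Hilbertian. Rajala and Sturm \cite{RS14} proved that $\RCD(K,\infty)$ spaces are essentially non-branching, and Gigli, Rajala and Sturm \cite{GRS16} deduced the Brenier--McCann theorem on $\RCD^*(K,N)$ spaces. The Lorentzian counterpart of infinitesimal Hilbertianity, called infinitesimal Minkowskianity, was introduced in \cite{Octet24}; see \cite{Ryborz26} for the case of continuous metrics. To our knowledge it has remained open whether this condition allows one to remove the non-branching hypothesis. The route of \cite{RS14} is not available, because it starts from convexity of the entropy along \emph{all} Wasserstein geodesics, which on $\RCD$ spaces is a consequence of the properties of the heat flow \cite{AGS14}.

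We answer this question. The answer is positive as soon as the time separation is anti-Lipschitz, i.e.\ as soon as $\tau(o,\cdot)$ and $-\tau(\cdot,o)$ grow at a definite rate along causal curves, away from the light cone of $o$. The precise definitions are in Section \ref{se:pre}.

\begin{theorem}[Optimal maps]\label{thm:maps}
Let $K\in\R$, $N\in[1,\infty)$ and let $(X,\sfd,\le,\tau,\mm)$ be an infinitesimally Minkowskian $\TMCP(K,N)$ spacetime with anti-Lipschitz time separation. Let $\mu,\nu$ be Borel probability measures with $\mu$ absolutely continuous w.r.t.\ $\mm$.

Then $\topt(\mu,\nu)$ has at most one element $\ppi$. This plan is induced by a map, and $(\e_t)_\sharp\ppi$ is absolutely continuous for all $t\in[0,1)$. Moreover, $\ppi$ is concentrated on a Borel set on which all the maps $\e_t$, $t\in[0,1)$, are injective.
\end{theorem}
The plan exists whenever there is an optimal coupling of finite cost concentrated on $\{\tau>0\}$, for instance if $\supp\mu\times\supp\nu$ is a compact subset of $\{\tau>0\}$. Without the anti-Lipschitz condition the answer is negative, already in the plane:

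\begin{theorem}[A branching example]\label{thm:example}
There is a translation invariant, infinitesimally Minkowskian $\TMCP(0,2)$ spacetime structure on $\R^2$, with $\mm$ the Lebesgue measure, for which some optimal plan between absolutely continuous measures is neither induced by a map nor concentrated on a set of non-branching geodesics.
\end{theorem}
The anti-Lipschitz condition holds on all smooth globally hyperbolic spacetimes, and on Lorentzian products of $\R$ with proper geodesic spaces. Conditions of this kind go back to \cite{CGM16} and \cite{SV16}, and one is used in \cite{Octet24} to represent the d'Alembertian by a measure. Ours implies that a maximizing curve between chronologically related points has no null initial or final piece. We do not know whether the mere absence of null pieces would suffice in Theorem \ref{thm:maps}.

As in \cite{GRS16}, the result on optimal maps comes from a statement in which no measure other than $\mm$ appears. Call $S\subset\{\tau>0\}$ \emph{cyclically monotone} if
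\[
\sum_{i=1}^n u(\tau(x_i,y_i))\ge\sum_{i=1}^n u(\tau(x_i,y_{i+1})),\qquad y_{n+1}:=y_1,
\]
whenever $(x_i,y_i)\in S$ and $\tau(x_i,y_{i+1})>0$ for all $i$.

\begin{theorem}[Exponentiation]\label{thm:exp}
Let $X$ be as in Theorem \ref{thm:maps}, let $S$ be cyclically monotone and let $t\in[0,1]$. Then for $\mm$-a.e.\ $z\in X$ there is at most one timelike geodesic $\gamma$ with $(\gamma_0,\gamma_1)\in S$ and $\gamma_t=z$.
\end{theorem}
Taking $t=0$, and for $S$ the chronological part of the contact set of a pair of Kantorovich potentials, we see that the exponential of the gradient of a potential is well defined almost everywhere on the projection of $S$.

The scheme of the proof is the one of Gigli, Rajala and Sturm: if two geodesics leave from each point of a set of positive measure, a density bound for the interpolation towards arbitrary targets moves the ambiguity to an intermediate time, where more is known. In \cite{GRS16} the intermediate statement is provided by \cite{RS14}. Here it has to be proved, and this is the main new step, Proposition \ref{prop:merge}. We transport the set of intermediate points forward, and estimate the volume which is left uncovered by running a second transport backward. Infinitesimal Minkowskianity forces the two transports to agree to first order. This gives a Gronwall inequality for the measure of the set where two families of geodesics overlap. No convexity of the entropy is used.

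We list some consequences. The first is immediate from Theorem \ref{thm:maps}.
\begin{corollary}\label{cor:enb}
A spacetime as in Theorem \ref{thm:maps} is timelike $q$-essentially non-branching in the sense of \cite{Braun23a}, for every $q\in(0,1)$.
\end{corollary}
Thus for these spacetimes that hypothesis can be omitted from the results of \cite{Braun23a} and \cite{BM23}. Next, choosing $S=\{(o,x):\tau(o,x)>0\}$ or its time reverse in Theorem \ref{thm:exp} we get:
\begin{corollary}\label{cor:cut}
Let $X$ be as in Theorem \ref{thm:maps} and $o\in X$. Then $\mm$-a.e.\ point chronologically related to $o$ is joined to it by exactly one timelike geodesic.
\end{corollary}
Finally, although $u$ is strictly concave, we also control the transport rays of the linear cost.
\begin{corollary}\label{cor:rays}
Let $X$ be as in Theorem \ref{thm:maps}, $Y\subset X$ and let $v:Y\to\R$ satisfy $v(y)-v(x)\ge\tau(x,y)$ whenever $\tau(x,y)>0$. Call ray a timelike geodesic in $Y$ whose endpoints give equality. Then for $\mm$-a.e.\ $x$, of any two rays starting at $x$ one contains the other, and the same holds for rays ending at $x$.
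\end{corollary}

\section{Preliminaries}\label{se:pre}
We work with globally hyperbolic geodesic spaces, as in \cite{KS18} and \cite{CM24}, and list the properties that we use.

A \emph{spacetime} is a proper metric space $(X,\sfd)$ with a Radon measure $\mm$, a closed partial order $\le$ and a continuous function $\tau:X^2\to[0,\infty)$ which vanishes unless $x\le y$ and satisfies
\[
\tau(x,z)\ge\tau(x,y)+\tau(y,z)\qquad\text{for }x\le y\le z.
\]
For points we write $x\ll y$ if $\tau(x,y)>0$, and for sets $A\ll B$ if $A\times B\subset\{\tau>0\}$. A curve is \emph{causal} if it is nondecreasing for $\le$. A \emph{timelike geodesic} is a continuous curve $\gamma:[0,1]\to X$ with $\tau(\gamma_s,\gamma_t)=(t-s)\tau(\gamma_0,\gamma_1)>0$ for $s<t$. The space $\tgeo(X)$ of these curves carries the uniform distance. We always require that:
\begin{itemize}
\item for $C$ compact, the set $\{z:x\le z\le y\text{ for some }x,y\in C\}$ is compact;
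\item points $x\le y$ are joined by a continuous causal curve, and points $x\ll y$ by a timelike geodesic.
\end{itemize}

\begin{definition}[Anti-Lipschitz time separation]\label{def:al}
We say that $\tau$ is anti-Lipschitz if for each compact $\mathcal K\subset\{\tau>0\}$ there is $\Lambda$ such that, for $x\le y$ and $o\in X$,
\begin{align*}
\sfd(x,y)&\le\Lambda\big(\tau(o,y)-\tau(o,x)\big)&&\text{if }(o,x),(o,y)\in\mathcal K,\\
\sfd(x,y)&\le\Lambda\big(\tau(x,o)-\tau(y,o)\big)&&\text{if }(x,o),(y,o)\in\mathcal K.
\end{align*}
\end{definition}
The distance $\sfd$ is auxiliary: it is enough that this holds for one proper distance inducing the topology. No Lipschitz bound on $\tau$ is imposed. On a smooth spacetime the condition holds for a complete Riemannian distance, because the unit tangent vectors of the maximizers joining pairs in $\mathcal K$ stay in a compact set.

If $\tau$ is anti-Lipschitz, then the geodesics with endpoints in a compact subset of $\{\tau>0\}$ are equi-Lipschitz: use the first inequality with $o=\gamma_0$ on $[\frac12,1]$, and the second with $o=\gamma_1$ on $[0,\frac12]$. By the Arzel\`a--Ascoli theorem they form a compact set. We shall use this repeatedly.

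For $D\ge0$ and $t\in[0,1)$ put $\beta_D(t):=(1-t)^{-N}\exp(tD\sqrt{K^-N})$, where $K^-:=\max\{-K,0\}$.

\begin{definition}[Timelike measure contraction]\label{def:tmcp}
We say that a spacetime is $\TMCP(K,N)$ if for every $o\in X$, every compact $E\ll\{o\}$, every $D\ge\max_E\tau(\cdot,o)$ and every $t\in(0,1)$
\begin{equation}\label{eq:tmcp}
\mm(E)\le\beta_D(t)\,\mm\big(\{\gamma_t:\gamma\in\tgeo(X),\ \gamma_0\in E,\ \gamma_1=o\}\big),
\end{equation}
and if the same holds with the time orientation reversed.
\end{definition}
This is a weak form of the usual condition. Inequality \eqref{eq:tmcp} follows from the entropic condition $\TMCP^e(K,N)$ of \cite{CM24}: apply it to the normalized restriction of $\mm$ to $E$, and use Jensen's inequality and the bound $\sinh((1-t)r)\ge(1-t)e^{-tr}\sinh r$. In particular Definition \ref{def:tmcp} covers the weak timelike curvature-dimension condition of \cite{CM24}, which implies $\TMCP^e(K,N)$ in both time directions.

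We now recall the calculus of \cite{Octet24}, which we need only for real valued functions. A Borel function $f:X\to\R$ is \emph{causal} if $f(x)\le f(y)$ for $x\le y$. A causal curve $\gamma$ has, at a.e.\ time, the \emph{causal speed} $|\dot\gamma_r|=\lim_{h\downarrow0}\tau(\gamma_r,\gamma_{r+h})/h$. A \emph{test plan} is a probability measure $\ppi$ on left-continuous causal curves such that $(\e_r)_\sharp\ppi\le C\mm$ for some $C$ and all $r\in[0,1]$. A Borel function $G:X\to[0,\infty]$ is a \emph{weak subslope} of $f$ if
\begin{equation}\label{eq:subslope}
\int f(\gamma_1)-f(\gamma_0)\,\d\ppi(\gamma)\ge\iint_0^1G(\gamma_r)|\dot\gamma_r|\,\d r\,\d\ppi(\gamma)
\end{equation}
for all test plans. There is an $\mm$-a.e.\ maximal weak subslope, denoted by $|\d f|$.

\begin{definition}[Infinitesimally Minkowskian spacetimes]\label{def:mink}
A spacetime is infinitesimally Minkowskian if all causal functions $f,g$ satisfy
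\begin{equation}\label{eq:par}
2|\d f|^2+2|\d(f+g)|^2=|\d g|^2+|\d(2f+g)|^2\qquad\mm\text{-a.e.}
\end{equation}
\end{definition}

It remains to fix the notation for potentials. Here $\tau$ is assumed to be anti-Lipschitz. For $x\ll y$ and $t>0$ let $c_t(x,y):=t\,u(\tau(x,y)/t)$. As $u$ is increasing and strictly concave,
\begin{equation}\label{eq:triangle}
c_{s+t}(x,z)\ge c_s(x,y)+c_t(y,z)\qquad\text{for }x\ll y\ll z,
\end{equation}
with equality exactly when $\tau(x,y)/s=\tau(y,z)/t=\tau(x,z)/(s+t)$.

A \emph{calibration} is a quadruple $(A,B,a,b)$ where $A\ll B$ are compact sets, $a\in C(A)$, $b\in C(B)$ and $b(y)-a(x)\ge c_1(x,y)$ on $A\times B$. We let $\Gamma$ be the compact set of geodesics from $A$ to $B$ whose endpoints give equality, and put $Z_t:=\e_t(\Gamma)$. For $\gamma\in\Gamma$, $t\in(0,1)$ and $z=\gamma_t$ let
\[
\sigma(z):=\tau(\gamma_0,\gamma_1),\qquad\varphi_t(z):=a(\gamma_0)+c_t(\gamma_0,z)=b(\gamma_1)-c_{1-t}(z,\gamma_1).
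\]
By \eqref{eq:triangle},
\begin{equation}\label{eq:calib}
\begin{aligned}
\varphi_t(z)&\le b(y)-c_{1-t}(z,y)&&\text{for }y\in B,\ z\ll y,\\
\varphi_t(z)&\ge a(x)+c_t(x,z)&&\text{for }x\in A,\ x\ll z.
\end{aligned}
\end{equation}
Equality in the first line holds exactly when $\gamma|_{[0,t]}$, followed by any geodesic from $z$ to $y$, belongs to $\Gamma$, and symmetrically in the second. It follows that two elements of $\Gamma$ which meet at time $t$ can be cut there and joined crosswise within $\Gamma$. It also follows that $\varphi_t(z)$ and $\sigma(z)$ do not depend on the choice of $\gamma$. By compactness they are continuous on $Z_t$.

We shall also use calibrations on an interval $[s,s']$, defined with $c_{s'-s}$ in place of $c_1$. An affine change of time reduces them to the above, with another admissible function $u$.

Finally we recall two standard facts, see \cite[Chapter 5]{Villani09}; both use only that $c_1$ is continuous on the open set $\{\tau>0\}$. If $\ppi\in\topt(\mu,\nu)$, then $\supp((\e_0,\e_1)_\sharp\ppi)\cap\{\tau>0\}$ is cyclically monotone. If $S$ is cyclically monotone and $A\ll B$ are compact, then there is a calibration $(A,B,a,b)$ with equality on $S\cap(A\times B)$.

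\section{Timelike exponentiation and optimal maps}
Throughout this section $X$ is as in Theorem \ref{thm:maps}. The first lemma is a density bound for the transport towards an arbitrary compact target. Bounds of this type are due to Rajala \cite{Rajala12} and, on spacetimes, to Braun \cite{Braun23b}. The approximation by finite targets is taken from \cite{CH15} and \cite{Kell17}.

\begin{lemma}\label{le:density}
Let $E\ll B$ be compact, $b\in C(B)$ and $D:=\max_{E\times B}\tau$. Then there is a finite measure $\ppi$ on $\tgeo(X)$ with
\[
(\e_0)_\sharp\ppi=\mm|_E,\qquad(\e_t)_\sharp\ppi\le\beta_D(t)\,\mm\quad\text{for all }t\in[0,1),
\]
such that for $\ppi$-a.e.\ $\gamma$ the point $\gamma_1$ minimizes $b-c_1(\gamma_0,\cdot)$ on $B$. The same holds with time reversed.
\end{lemma}
\begin{proof}
Suppose first that $B=\{o\}$. We use the marriage theorem for measures \cite{Strassen65}. It says that if $R$ is a closed relation between compact metric spaces carrying finite measures $\mu,\mu'$, and $\mu(E')\le\mu'(R(E'))$ for all compact $E'$, then some measure on $R$ has first marginal $\mu$ and second marginal at most $\mu'$. By \eqref{eq:tmcp}, a measure bounded by $\lambda\mm$ and supported in a compact set $E'\ll\{o\}$ can therefore be moved a fraction $s$ of the way to $o$, along geodesics, to a measure bounded by $\lambda\beta_{D'}(s)\mm$, where $D'=\max_{E'}\tau(\cdot,o)$.

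Starting from $\mm|_E$, do this successively for $j=0,\dots,2^n-2$ with $s=(2^n-j)^{-1}$. At step $j$ we have $D'\le(1-j2^{-n})D$, so the product of the first $j$ factors is at most $\beta_D(j2^{-n})$. Gluing the steps gives a measure on geodesics ending at $o$ which satisfies the required bound at the times $j2^{-n}$. A weak limit as $n\to\infty$ satisfies it at all dyadic times, hence at all times.

In general, take a finite $\frac1n$-net $B_n\subset B$ and $b_n:B_n\to\R$ with $|b_n-b|\le\frac1n$. We can choose $b_n$ so that $b_n-c_1(x,\cdot)$ has a unique minimizer on $B_n$ for $\mm$-a.e.\ $x\in E$, since this excludes only countably many values of each difference $b_n(o)-b_n(o')$. Let $E_o$ be the relatively open subset of $E$ where the unique minimizer is $o$. Let $\ppi_{n,o}$ be the measure constructed above for $E$ and $o$, restricted to the geodesics starting in $E_o$.

If $o\ne o'$, a geodesic from $x\in E_o$ to $o$ and a geodesic from $x'\in E_{o'}$ to $o'$ cannot meet at a time $t\in(0,1)$. Otherwise \eqref{eq:triangle} would give
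\[
c_1(x,o')+c_1(x',o)\ge c_1(x,o)+c_1(x',o'),
\]
while strict minimality at $x$ and at $x'$ gives the opposite strict inequality. So the measures $(\e_t)_\sharp\ppi_{n,o}$ are mutually singular, and $\sum_o\ppi_{n,o}$ still obeys the density bound. Any weak limit of these sums has the stated properties.
\end{proof}

Next we show that all plans of bounded density which are compatible with a calibration move in the same way to first order. This is the only place where \eqref{eq:par} is used. The argument is the comparison of horizontal and vertical derivatives of \cite{AGS14} and \cite{Gigli15}, which was brought to spacetimes in \cite{Octet24}. We need it for plans which depend on the length of the time step.

\begin{lemma}\label{le:first}
Let $(A,B,a,b)$ be a calibration and let $t\in(0,1)$ be such that $Z_t\ll B$. For small $h>0$ let $\ppi_h,\ppi_h'$ be finite measures concentrated on restrictions to $[t,t+h]$ of elements of $\Gamma$. Assume that their marginals at all times in $[t,t+h]$ are at most $2\mm$, and that their marginals at time $t$ converge to $\mm|_{Z_t}$ in total variation as $h\downarrow0$. Then
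\[
\int g(\gamma_{t+h})-g(\gamma_t)\,\d\ppi_h-\int g(\gamma_{t+h})-g(\gamma_t)\,\d\ppi'_h=o(h)
\]
for every Lipschitz function $g$ with compact support in the open set $U:=\{z:\{z\}\ll B\}$.
\end{lemma}
\begin{proof}
Let $C\subset U$ be a compact neighbourhood of $Z_t\cup\supp g$. On $U$ put $\chi(z):=\min_{y\in B}\big(b(y)-c_{1-t}(z,y)\big)$. This function is continuous and nondecreasing for $\le$, and it equals $\varphi_t$ on $Z_t$ by \eqref{eq:calib}. Fix $M_0>\max_C\chi$ and define
\[
f:=\min\{\chi,M_0\}\ \text{ on }U,\qquad f:=M_0\ \text{ on }X\setminus U.
\]
Since $x\le y\in U$ implies $x\in U$, the function $f$ is causal. We establish three properties of $f$.

\smallskip
\noindent(i) \emph{For some $M>0$ both $Mf+g$ and $Mf-g$ are causal.}
Let $x\le y$ be in $C$ and let $o\in B$ attain the minimum defining $\chi(y)$. By Definition \ref{def:al},
\[
f(y)-f(x)\ge c_{1-t}(x,o)-c_{1-t}(y,o)\ge\kappa\,\sfd(x,y),
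\]
with $\kappa>0$ independent of $x,y$. Hence $|g(y)-g(x)|\le M(f(y)-f(x))$ for such pairs, with $M$ large. If one of the points $x\le y$ is outside $C$ and the other is in $\supp g$, a continuous causal curve joining them meets $\partial C$, where $g=0$. The same inequality then follows from the monotonicity of $f$. In the remaining cases $g(x)=g(y)=0$.

\smallskip
\noindent(ii) \emph{The function $\alpha$ equal to $u'(\sigma)$ on $Z_t$ and to $0$ elsewhere is a weak subslope of $f$.}
Let $z=\gamma_t$ with $\gamma\in\Gamma$, and let $z'\ge z$. If $z'\in U$, then \eqref{eq:triangle} gives $\chi(z')\ge a(\gamma_0)+c_t(\gamma_0,z')$. Thus in any case
\begin{equation}\label{eq:slope}
f(z')-f(z)\ge\min\Big\{M_0-f(z),\ t\,u\Big(\sigma(z)+\frac{\tau(z,z')}t\Big)-t\,u(\sigma(z))\Big\}.
\end{equation}
So along any causal curve $\eta$ the monotone function $f\circ\eta$ has derivative at least $\alpha(\eta_r)|\dot\eta_r|$ for a.e.\ $r$. Integrating gives \eqref{eq:subslope}.

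\smallskip
\noindent(iii) \emph{Uniformly in $\gamma\in\Gamma$ we have $f(\gamma_{t+h})-f(\gamma_t)\le h\,(\alpha\sigma)(\gamma_t)+o(h)$.}
Indeed, $\gamma_{t+h}\in C$ for small $h$. Choosing $y=\gamma_1$ in the definition of $\chi(\gamma_{t+h})$ and writing $\sigma=\sigma(\gamma_t)$, we bound the left hand side by
\[
(1-t)\Big(u(\sigma)-u\Big(\sigma-\frac{h\sigma}{1-t}\Big)\Big).
\]

\smallskip
Now let $\delta>0$ be such that $\varepsilon:=2\delta M<1$, and put
\[
F_\pm:=f\pm\delta(Mf+g)=(1\pm\delta M)f\pm\delta g.
\]
By (i) the functions $F_\pm-(1-\varepsilon)f$ are causal. Hence $F_\pm$ are causal and, by (ii), $|\d F_\pm|\ge(1-\varepsilon)\alpha$. Identity \eqref{eq:par}, applied to the causal functions $\delta(Mf+g)$ and $F_-$, gives
\[
|\d F_+|^2+|\d F_-|^2\ge2|\d f|^2\ge2\alpha^2.
\]
If $p,p'\ge-\varepsilon$ and $(1+p)^2+(1+p')^2\ge2$, then $p+p'\ge-\varepsilon^2$: when $p+p'<0$ we have $|p|,|p'|\le\varepsilon$ and $2(p+p')\ge-p^2-p'^2$. Therefore
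\begin{equation}\label{eq:second}
|\d F_+|+|\d F_-|\ge(2-\varepsilon^2)\alpha\qquad\mm\text{-a.e.}
\end{equation}

Up to normalization and a change of time, $\ppi_h$ is a test plan, unless it vanishes. So
\[
\frac1h\int F_+(\gamma_{t+h})-F_+(\gamma_t)\,\d\ppi_h\ge\frac1h\iint_t^{t+h}|\d F_+|(\gamma_r)\,\sigma(\gamma_t)\,\d r\,\d\ppi_h.
\]
The lower limit of the right hand side is at least $\int_{Z_t}|\d F_+|\,\sigma\,\d\mm$. To see this, truncate $|\d F_+|$ and approximate it in $L^1(C,\mm)$ by a continuous function. The error is controlled by the bound $2\mm$ on the marginals. For a continuous function the claim follows from the convergence of the marginals at time $t$, the curves being equi-Lipschitz. The same applies to $F_-$ and $\ppi_h'$.

Denote by $hI_h$ and $hI'_h$ the two integrals in the statement, and let $Q:=\int_{Z_t}\alpha\sigma\,\d\mm$. Adding the two inequalities and using (iii) and \eqref{eq:second}, we obtain
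\[
2Q+\delta\liminf_{h\downarrow0}(I_h-I_h')\ge(2-4\delta^2M^2)Q.
\]
Letting $\delta\downarrow0$ gives $\liminf_h(I_h-I'_h)\ge0$. Exchanging $\ppi_h$ and $\ppi'_h$ concludes the proof.
\end{proof}

The lemma has a mirror version, for $A\ll Z_t$, the intervals $[t-h,t]$ and $g$ supported in $\{z:A\ll\{z\}\}$. It is proved with the same notion of weak subslope, replacing $\chi$ by $\max_{x\in A}(a(x)+c_t(x,\cdot))$ truncated from below; for this function the analogue of \eqref{eq:slope} is immediate. Consequently the next proposition also holds with time reversed.

\begin{proposition}\label{prop:merge}
Let $(A_i,B,a_i,b)$, $i=1,2$, be calibrations with the same $B$ and $b$, and let $Z^i_t$ be their sets of intermediate points. Let $0<t_0<t_1<1$ and assume that $A_i\ll Z^i_t\ll B$ for $t\in[t_0,t_1]$ and $i=1,2$. Put $O_t:=Z^1_t\cap Z^2_t$. Then $\mm(O_{t_0})=0$ implies $\mm(O_{t_1})=0$.
\end{proposition}
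\begin{proof}
Let $\Gamma^i$ be the corresponding sets of geodesics. Fix $t\in[t_0,t_1)$ and a small $h>0$ with $t+h\le t_1$. We write $\lambda:=1+Ch$, where $C$ is a large constant independent of $t$ and $h$.

Apply Lemma \ref{le:density} on the interval $[t,1]$ to $E=Z^1_t\cup Z^2_t$ and $(B,b)$. We get a measure $\ppi$, independent of $h$, whose marginals at times in $[t,t+h]$ are at most $\lambda\mm$. By the equality case of \eqref{eq:calib}, those of its curves which start in $Z^i_t$ are restrictions of elements of $\Gamma^i$. Let $\rho$, $\rho^i$ and $\rho^O$ be the densities at time $t+h$ of $\ppi$ and of its restrictions to $\{\gamma_t\in Z^i_t\}$ and to $\{\gamma_t\in O_t\}$. Then
\begin{equation}\label{eq:forward}
\rho^i\le\lambda\,\mathbf 1_{Z^i_{t+h}},\qquad\rho^1+\rho^2-\rho^O=\rho\le\lambda,\qquad\int\rho^O\,\d\mm=\mm(O_t).
\end{equation}

Next apply the time reverse of Lemma \ref{le:density} on $[0,t+h]$ to $E=Z^i_{t+h}$ and $(A_i,a_i)$. We get a measure $\ppi^i_h$ on restrictions of elements of $\Gamma^i$. Its marginal at time $t+h$ is $\mm|_{Z^i_{t+h}}$, and its marginal at time $r\in[t,t+h]$ is at most $\lambda\mm|_{Z^i_r}$. Comparing masses in the two constructions gives
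\begin{equation}\label{eq:volume}
\lambda^{-1}\mm(Z^i_t)\le\mm(Z^i_{t+h})\le\lambda\,\mm(Z^i_t).
\end{equation}
In particular $(\e_t)_\sharp\ppi^i_h\to\mm|_{Z^i_t}$ in total variation. So Lemma \ref{le:first} applies to $\ppi^i_h$ and to the restriction of $\ppi$ to $\{\gamma_t\in Z^i_t\}$.

Let $g\ge0$ be as in that lemma, and let $hI_h$ and $hI'_h$ be the integrals of $g(\gamma_{t+h})-g(\gamma_t)$ for these two measures. Then $I_h$ is bounded, $I_h-I'_h\to0$, and
\[
\int_{Z^i_{t+h}}g\,\d\mm\le\lambda\int_{Z^i_t}g\,\d\mm+hI_h,\qquad
\int g\rho^i\,\d\mm=\int_{Z^i_t}g\,\d\mm+hI'_h.
\]
Multiplying the first relation by $\lambda$ and subtracting the second, we find
\begin{equation}\label{eq:deficit}
\int_{Z^i_{t+h}}g\,(\lambda-\rho^i)\,\d\mm\le2Ch\int_{Z^i_t}g\,\d\mm+o(h).
\end{equation}
The integrand on the left is nonnegative, so this estimate can be localized to the overlap. Suppose that $g=1$ on a neighbourhood of $O_t$. By compactness of $\Gamma^1$ and $\Gamma^2$, this neighbourhood contains $O_{t+h}$ for small $h$. From \eqref{eq:forward} we have $\lambda-\rho^O\le(\lambda-\rho^1)+(\lambda-\rho^2)$. Integrating over $O_{t+h}$ and using \eqref{eq:deficit}, we get
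\[
\mm(O_{t+h})-\mm(O_t)\le\int_{O_{t+h}}(\lambda-\rho^O)\,\d\mm\le2Ch\sum_{i=1,2}\int_{Z^i_t}g\,\d\mm+o(h).
\]
Divide by $h$, let $h\downarrow0$, and then let $g$ decrease to $\mathbf 1_{O_t}$. The outcome is
\[
\limsup_{h\downarrow0}\frac{\mm(O_{t+h})-\mm(O_t)}h\le4C\,\mm(O_t)\qquad\text{for every }t\in[t_0,t_1).
\]

It remains to notice that $t\mapsto\mm(O_t)$ is continuous on $[t_0,t_1]$. Both $\mm(O_t)$ and $\mm(Z^1_t\cup Z^2_t)$ are upper semicontinuous, by compactness of $\Gamma^1,\Gamma^2$, and their sum $\mm(Z^1_t)+\mm(Z^2_t)$ is continuous by \eqref{eq:volume}. Hence $\mm(O_{t_1})\le e^{4C(t_1-t_0)}\mm(O_{t_0})$.
\end{proof}

We can now prove uniqueness for a single calibration. The passage from intermediate times to the initial time follows \cite{GRS16}, in the form of the overlap argument of \cite{Gigli12}. We fix a countable family $\mathcal B$ of closed balls containing arbitrarily small neighbourhoods of every point.

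\begin{theorem}\label{thm:calib}
Let $(A,B,a,b)$ be a calibration and $t\in[0,1]$. Then for $\mm$-a.e.\ $z\in Z_t$ there is exactly one $\gamma\in\Gamma$ with $\gamma_t=z$.
\end{theorem}
\begin{proof}
Let $L>0$ be a Lipschitz constant for the elements of $\Gamma$.

Consider first $t\in(0,1)$, and let $\gamma^1\ne\gamma^2$ in $\Gamma$ pass through $z$ at time $t$. We treat the points $z$ for which the two curves differ before time $t$. The others are handled by reversing time. Joining crosswise, we can assume that $\gamma^1=\gamma^2$ on $[t,1]$. Choose a rational $s\in(0,t)$ such that $x_i:=\gamma^i_s$ are distinct, and put $y:=\gamma^1_1$. Choose also a rational $t_0\in(s,t)$ with $L(t_0-s)<\sfd(x_1,x_2)/4$.

Let $P_1,P_2,Q\in\mathcal B$ be small neighbourhoods of $x_1,x_2,y$, so that in particular $P_i\ll Q$. By \eqref{eq:calib},
\[
(Z_s\cap P_i,\ B\cap Q,\ \varphi_s,\ b),\qquad i=1,2,
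\]
are calibrations on $[s,1]$, and their geodesics are restrictions of elements of $\Gamma$. Let $Z^i_r$ be their sets of intermediate points. If the balls are small enough, then $Z^1_{t_0}\cap Z^2_{t_0}=\emptyset$ by the choice of $t_0$. Moreover $P_i\ll Z^i_r\ll Q$ for all $r\in[t_0,t]$. Indeed, if this failed along a sequence of shrinking balls, compactness would yield $\gamma\in\Gamma$ and $r\in[t_0,t]$ with $\tau(\gamma_s,\gamma_r)=0$ or $\tau(\gamma_r,\gamma_1)=0$.

By Proposition \ref{prop:merge} the set $Z^1_t\cap Z^2_t$, which contains $z$, is negligible. There are only countably many choices of $s,t_0,P_1,P_2,Q$, so the claim for $t\in(0,1)$ is proved.

Consider now $t=0$; the case $t=1$ is symmetric. Two elements of $\Gamma$ with the same initial point differ at some rational time $s\in(0,1)$. So that point belongs to one of the countably many compact sets
\[
E:=P\cap\bigcap_{j=1,2}\{\gamma_0:\gamma\in\Gamma,\ \gamma_s\in Q_j\},
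\]
where $P,Q_1,Q_2\in\mathcal B$ satisfy $P\ll Q_j$ and $Q_1\cap Q_2=\emptyset$. Suppose that $\mm(E)>0$.

Apply Lemma \ref{le:density} on $[0,s]$ to $E$ and to the target $Z_s\cap Q_j$ with the function $\varphi_s$. For $x\in E$ the minimum of $\varphi_s-c_s(x,\cdot)$ on this target is $a(x)$, by \eqref{eq:calib} and the definition of $E$. Hence the geodesics provided by the lemma extend to elements of $\Gamma$. The density bound then shows that the compact sets
\[
E^j_r:=\{\gamma_r:\gamma\in\Gamma,\ \gamma_0\in E,\ \gamma_s\in Q_j\}
\]
satisfy $\liminf_{r\downarrow0}\mm(E^j_r)\ge\mm(E)$. Both lie in the closed $Lr$-neighbourhood of $E$, whose measure tends to $\mm(E)$. Thus $\mm(E^1_r\cap E^2_r)>0$ for small $r>0$. Every point of this intersection lies at time $r$ on two different elements of $\Gamma$, which contradicts the first part of the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
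Consider the countably many pairs $A\ll B$ in which each set is a union of two balls of $\mathcal B$. For each pair choose a calibration with equality on $S\cap(A\times B)$, and let $(\Gamma^n)$ be the resulting sets of geodesics. If $\gamma,\gamma'$ have endpoints in $S$ and $\gamma_t=\gamma'_t$, then $\{\gamma_0,\gamma'_0\}\ll\{\gamma_1,\gamma'_1\}$. Hence $\gamma$ and $\gamma'$ belong to a common $\Gamma^n$. By Theorem \ref{thm:calib} there is a negligible Borel set $\mathcal N_t$ such that, for every $n$, at most one element of $\Gamma^n$ passes at time $t$ through any given point outside $\mathcal N_t$. The conclusion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:maps}]
Let $\ppi\in\topt(\mu,\nu)$ and $S:=\supp((\e_0,\e_1)_\sharp\ppi)\cap\{\tau>0\}$, and let $\Gamma^n$ and $\mathcal N_t$ be as in the previous proof. Since $\mu(\mathcal N_0)=0$, the map $\e_0$ is injective on a Borel set of full $\ppi$-measure. So $\ppi$ is induced by a Borel map. The average of two distinct optimal plans would be optimal and not induced by a map, so $\ppi$ is unique.

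Fix $n$ and apply Lemma \ref{le:density} to $E=\e_0(\Gamma^n)$ and to the pair $(B,b)$ of the $n$-th calibration. The resulting measure $\ppi^n$ is concentrated on $\Gamma^n$. As $\e_0$ is injective on $\Gamma^n\setminus\e_0^{-1}(\mathcal N_0)$, the restriction of $\ppi$ to $\Gamma^n$ is absolutely continuous w.r.t.\ $\ppi^n$. The sets $\Gamma^n$ cover $\ppi$-almost everything, so $(\e_t)_\sharp\ppi$ is absolutely continuous w.r.t.\ $\mm$ for all $t\in[0,1)$.

It follows that $\ppi$ is concentrated on the Borel set of geodesics $\gamma$ with endpoints in $S$ such that $\gamma_r\notin\mathcal N_r$ for all rational $r\in[0,1)$. Let $\gamma,\gamma'$ be in this set and let $\gamma_t=\gamma'_t$ for some $t\in[0,1)$. Both curves belong to some $\Gamma^n$, and so does the curve which follows $\gamma$ up to time $t$ and $\gamma'$ afterwards. Since $\gamma_0\notin\mathcal N_0$, this curve is $\gamma$. Hence $\gamma_r=\gamma'_r$ for a rational $r\in(t,1)$, and $\gamma_r\notin\mathcal N_r$ forces $\gamma=\gamma'$.
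\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rays}]
For $r>0$ let $S_r:=\{(x,y)\in Y^2:v(y)-v(x)=\tau(x,y)=r\}$. If $(x_i,y_i)\in S_r$ and $x_i\ll y_{i+1}$, then
\[
\sum_{i=1}^n\tau(x_i,y_{i+1})\le\sum_{i=1}^n\big(v(y_{i+1})-v(x_i)\big)=nr.
\]
By Jensen's inequality $S_r$ is cyclically monotone. Pieces of rays are rays, so it suffices to apply Theorem \ref{thm:exp} to $S_r$ for all rational $r$, with $t=0$ and with $t=1$.
\end{proof}

\section{A branching example}
Identity \eqref{eq:par} concerns only the covectors which occur as differentials of causal functions, and these need not fill the whole future cone of the quadratic form. The example is built on this observation.

\begin{proof}[Proof of Theorem \ref{thm:example}]
For $s\in[\frac12,2]$ and $v\in\R^2$ let
\[
\ell_s(v):=\tfrac12\big(sv_1+s^{-1}v_2\big),\qquad L(v):=\min_{1/2\le s\le2}\ell_s(v).
\]
The function $L$ is concave and positively homogeneous. The set
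\[
V:=\{L\ge0\}=\{4v_1+v_2\ge0,\ v_1+4v_2\ge0\}
\]
is a closed convex cone containing no line, and $L=0$ on $\partial V$. Declare $x\le y$ if $y-x\in V$, and put $\tau(x,y):=\max\{L(y-x),0\}$. With the Euclidean distance and the Lebesgue measure this is a spacetime. Timelike segments are geodesics, so homotheties show that it is $\TMCP(0,2)$. They also give the entropic condition $\TMCP^e(0,2)$.

Let $f$ be causal. Being monotone with respect to a cone with interior, $f$ is locally of bounded variation and differentiable a.e.\ \cite{CC87}. Its differential is nonnegative on $V$, so at a.e.\ point it has the form $r\ell_s$ with $s\in[\frac12,2]$ and $r=2\sqrt{\partial_1f\,\partial_2f}$. We claim that $|\d f|=r$.

Causal curves are differentiable a.e., and their causal speed is $L(\gamma')$. For a test plan $\ppi$, the function $f$ is differentiable at $\gamma_t$ for $\ppi\otimes\d t$-a.e.\ $(\gamma,t)$, and then $(f\circ\gamma)'=r\ell_s(\gamma')\ge rL(\gamma')$. So $r$ is a weak subslope. Conversely, let $G$ be a weak subslope. Testing \eqref{eq:subslope} on short translations of balls in a direction $v\in V$, and differentiating measures, we get $\partial_vf\ge L(v)G$ a.e. This holds simultaneously for a countable dense set of directions, hence for all $v\in V$. The choice $v=(s^{-1},s)$, for which $L(v)=\ell_s(v)=1$, gives $G\le r$ and proves the claim. Thus $|\d f|^2=4\,\partial_1f\,\partial_2f$ is a quadratic form in the differential, and \eqref{eq:par} holds.

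On the sector $\{v\in V:v_1\le0\}$ we have $L=\ell_2$, where $\ell_2(v)=v_1+v_2/4$. This sector contains $v:=(0,4)$ and $v':=(-1,8)$, and $\ell_2(v)=\ell_2(v')=1$. Hence for every $x$ the curves
\[
\gamma^x_t:=x+tv,\qquad\eta^x_t:=x+\min\{t,\tfrac12\}\,v+\max\{t-\tfrac12,0\}\,v'
\]
are timelike geodesics of length $1$. Let $\mu$ be the uniform measure on the unit square and
\[
\ppi:=\frac12\int(\delta_{\gamma^x}+\delta_{\eta^x})\,\d\mu(x),\qquad\nu:=(\e_1)_\sharp\ppi.
\]
Both $\mu$ and $\nu$ are absolutely continuous. Since $L\le\ell_2$, Jensen's inequality shows that no causal coupling of $\mu$ and $\nu$ has value larger than $u(\int\ell_2\,\d\nu-\int\ell_2\,\d\mu)=u(1)$. So $\ppi$ is optimal. It is not induced by a map. Moreover, any set of full $\ppi$-measure contains both $\gamma^x$ and $\eta^x$ for $\mu$-a.e.\ $x$, and these two geodesics branch at time $\frac12$.
\end{proof}

In this example $\tau(0,\cdot)$ is constant on the causal segment from $v$ to $v'$, so the time separation is not anti-Lipschitz for any distance.

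\begin{thebibliography}{99}
\small

\bibitem{Akdemir26} A.~Akdemir, \emph{Monge's transport problem in synthetic Lorentzian spacetimes}, arXiv:2609.17592.

\bibitem{AGS14} L.~Ambrosio, N.~Gigli and G.~Savar\'e, \emph{Metric measure spaces with Riemannian Ricci curvature bounded from below}, Duke Math. J. 163 (2014).

\bibitem{Octet24} T.~Beran, M.~Braun, M.~Calisti, N.~Gigli, R.~J.~McCann, A.~Ohanyan, F.~Rott and C.~S\"amann, \emph{A nonlinear d'Alembert comparison theorem and causal differential calculus on metric measure spacetimes}, arXiv:2408.15968.

\bibitem{Braun23a} M.~Braun, \emph{R\'enyi's entropy on Lorentzian spaces. Timelike curvature-dimension conditions}, J. Math. Pures Appl. 177 (2023).

\bibitem{Braun23b} M.~Braun, \emph{Good geodesics satisfying the timelike curvature-dimension condition}, Nonlinear Anal. 229 (2023).

\bibitem{BM23} M.~Braun and R.~J.~McCann, \emph{Causal convergence conditions through variable timelike Ricci curvature bounds}, arXiv:2312.17158.

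\bibitem{CH15} F.~Cavalletti and M.~Huesmann, \emph{Existence and uniqueness of optimal transport maps}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 32 (2015).

\bibitem{CM24} F.~Cavalletti and A.~Mondino, \emph{Optimal transport in Lorentzian synthetic spaces, synthetic timelike Ricci curvature lower bounds and applications}, Camb. J. Math. 12 (2024).

\bibitem{CC87} Y.~Chabrillac and J.-P.~Crouzeix, \emph{Continuity and differentiability properties of monotone real functions of several real variables}, Math. Programming Stud. 30 (1987).

\bibitem{CGM16} P.~T.~Chru\'sciel, J.~D.~E.~Grant and E.~Minguzzi, \emph{On differentiability of volume time functions}, Ann. Henri Poincar\'e 17 (2016).

\bibitem{Gigli12} N.~Gigli, \emph{Optimal maps in non branching spaces with Ricci curvature bounded from below}, Geom. Funct. Anal. 22 (2012).

\bibitem{Gigli15} N.~Gigli, \emph{On the differential structure of metric measure spaces and applications}, Mem. Amer. Math. Soc. 236 (2015).

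\bibitem{GRS16} N.~Gigli, T.~Rajala and K.-T.~Sturm, \emph{Optimal maps and exponentiation on finite dimensional spaces with Ricci curvature bounded from below}, J. Geom. Anal. 26 (2016); arXiv:1305.4849.

\bibitem{Kell17} M.~Kell, \emph{Transport maps, non-branching sets of geodesics and measure rigidity}, Adv. Math. 320 (2017).

\bibitem{KS18} M.~Kunzinger and C.~S\"amann, \emph{Lorentzian length spaces}, Ann. Global Anal. Geom. 54 (2018).

\bibitem{McCann20} R.~J.~McCann, \emph{Displacement convexity of Boltzmann's entropy characterizes the strong energy condition from general relativity}, Camb. J. Math. 8 (2020).

\bibitem{OS26} A.~Ohanyan and M.~S\'alamo Candal, \emph{Timelike Ricci curvature lower bounds via optimal transport for Orlicz-type Lorentzian costs}, arXiv:2604.22538.

\bibitem{Rajala12} T.~Rajala, \emph{Interpolated measures with bounded density in metric spaces satisfying the curvature-dimension conditions of Sturm}, J. Funct. Anal. 263 (2012).

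\bibitem{RS14} T.~Rajala and K.-T.~Sturm, \emph{Non-branching geodesics and optimal maps in strong $CD(K,\infty)$-spaces}, Calc. Var. Partial Differential Equations 50 (2014).

\bibitem{Ryborz26} V.~Ryborz, \emph{Infinitesimal Minkowskianity for manifolds with continuous Lorentzian metrics}, arXiv:2604.22420.

\bibitem{SV16} C.~Sormani and C.~Vega, \emph{Null distance on a spacetime}, Classical Quantum Gravity 33 (2016).

\bibitem{Strassen65} V.~Strassen, \emph{The existence of probability measures with given marginals}, Ann. Math. Statist. 36 (1965).

\bibitem{Suhr18} S.~Suhr, \emph{Theory of optimal transport for Lorentzian cost functions}, M\"unster J. Math. 11 (2018).

\bibitem{Villani09} C.~Villani, \emph{Optimal transport. Old and new}, Springer, 2009.

\end{thebibliography}
\end{document}
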